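\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{EXA}{Example}
\newtheorem{COND}{Condition}

\title[Once-reinforced biased random walk]{Ballisticity and invariance principle for biased random walk under strong once-reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider once-reinforced random walk on $\Z^d$, $d\ge2$, with a biased underlying step distribution. However small the bias, we prove that the walk has a non-zero velocity and satisfies an invariance principle whenever the reinforcement is strong enough. If one direction carries enough of the step distribution, this holds for every value of the reinforcement. For all biases and reinforcements the range grows linearly. The proofs use path counting, martingales and Green function estimates to confine the walk to a cone.
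\end{abstract}

\maketitle

\section{Introduction}
The \emph{once-reinforced random walk} of Davis \cite{Dav} multiplies the weight of an edge by $1+\beta$ when the edge is first crossed. It is well understood on many trees \cite{DKL,KS}, and it is recurrent on cylinders for large $\beta$ \cite{KSS}. On $\Z^d$ it is transient and diffusive when the dimension is high and $\beta$ is small \cite{EK}. Much less is known on $\Z^d$, $d\ge2$, when $\beta$ is large. The walk is then expected to be recurrent and to visit only about $n^{d/(d+1)}$ sites in $n$ steps. A lower bound of this order is proved in \cite{BP}.

Our subject is the competition between strong reinforcement and a bias.

\begin{EXA}\label{exa}
Fix $b>1$ and $\beta\ge0$. On $\Z^2$, give weight $b$ to a step to the right and weight $1$ to each of the other three steps. Multiply the weight of a step by $1+\beta$ if its edge has been crossed before, in either direction. The walk chooses each step with probability proportional to its weight.
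\end{EXA}

On trees, the reinforcement can win: Collevecchio, Holmes and Kious \cite{CHK} show that it can make a ballistic biased walk recurrent. On $\Z^d$ the available results require the reinforcement to be weak compared with the bias. Van der Hofstad and Holmes \cite{HH} prove limit theorems for weakly reinforced walks with drift, by a lace expansion. Holmes and Kious \cite{HK} study the present model, and show that for a large bias the speed decreases in $\beta$ near $\beta=0$. As far as we know, even transience was open when $\beta$ is large compared with the bias.

We show that strong reinforcement cannot defeat a bias on $\Z^d$. In Example \ref{exa}, Theorem \ref{thm:main} gives a positive speed and an invariance principle for every $b>1$ once $\beta\ge\beta_0(b)$. It gives them for all $\beta\ge0$ once $b$ exceeds an absolute constant. For a weaker bias, a bounded interval of values of $\beta$ remains open (see Section \ref{sec:rest}).

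\subsection{The model and main results}
Let $d\ge2$, let $\mc E=\{\pm e_1,\dots,\pm e_d\}$, and write $o$ for the origin and $|\cdot|$ for the $\ell^1$ norm. Fix $\beta\ge0$ and weights $\alpha_e>0$ with $\sum_{e\in\mc E}\alpha_e=1$. We abbreviate $a=1+\beta$ and $\alpha_1=\alpha_{e_1}$.

A \emph{state} is a pair $(G,x)$, where $G$ is a finite connected subgraph of $\Z^d$ and $x$ is a vertex of $G$. Under $P_{G,x}$ the walk starts from $X_0=x$. An undirected edge is \emph{reinforced} at time $n$ if it belongs to $G$ or has been crossed by time $n$. Given the past, $X_{n+1}=X_n+e$ with probability proportional to $a\alpha_e$ if $\{X_n,X_n+e\}$ is reinforced, and to $\alpha_e$ otherwise.

We write $P$ for the law with $x=o$ and $G$ a single vertex. We write $P_*$ for the law with $x=o$ and $G$ the single edge $\{-e_1,o\}$. Throughout we assume the following.

\begin{COND}\label{cond}
The vector $\lambda\in\R^d$ with coordinates $\lambda_i=\log(\alpha_{e_i}/\alpha_{-e_i})$ is non-zero.
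\end{COND}

This just says that $\sum_e\alpha_e e\ne o$. We set $\kappa=\max_i|\lambda_i|$.

\begin{THM}\label{thm:main}
Assume Condition \ref{cond}. There are $\beta_0=\beta_0(d,\alpha)<\infty$ and $\varepsilon_d>0$ with the following property. Suppose that either
\begin{itemize}
\item[(a)] $\beta\ge\beta_0$, or
\item[(b)] $\max_e\alpha_e\ge1-\varepsilon_d$, with $\beta\ge0$ arbitrary.
\end{itemize}
Then there is a $v\ne o$ such that $X_n/n\to v$, $P$-almost surely. Moreover
\[
\Big(\frac{X_{\lfloor nt\rfloor}-vnt}{\sqrt n}\Big)_{t\ge0}
\]
converges weakly under $P$ to a Brownian motion with a positive definite covariance matrix.
\end{THM}

The first ingredient holds for all parameters. Let $\mc R_n$ be the number of distinct sites among $X_0,\dots,X_n$.

\begin{PRP}\label{prp:range}
Assume Condition \ref{cond} and let $\beta\ge0$. There are $c_0,C>0$ such that, under both $P$ and $P_*$, the event $\{\mc R_n\le c_0n\}$ has probability at most $C\ee^{-c_0n}$ for all $n$.
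\end{PRP}

The second is an abstract criterion. A \emph{height function} is a linear map $h:\R^d\to\R$ with $h(e_1)=1$ and $|h(e)|\le1$ for all $e\in\mc E$. Given $h$, let $T_-=\inf\{n:h(X_n)<0\}$.

\begin{PRP}\label{prp:crit}
Assume Condition \ref{cond}, and suppose that a height function $h$ satisfies the following.
\begin{itemize}
\item[(a)] For some $b_1,b_2>0$, the sum $\sum_{n\ge0}\exp(b_1|X_n|-b_2h(X_n))$ has finite mean under $P$ and under $P_*$.
\item[(b)] There are $C_0,\delta>0$ such that for every integer $m\ge1$ one can find a stopping time $S\le T_-$, with $h(X_n)\le C_0m$ for all $n\le S$, and an event $A$ determined by $(X_n)_{n\le S}$, for which
\[
P_*(A)\ge C_0^{-1}\ee^{-\delta m},\qquad P_*(T_-<\infty\mid A)\le C_0\ee^{-(12d+4)\delta m}.
\]
\end{itemize}
Then the conclusions of Theorem \ref{thm:main} hold, and $h(v)>0$.
\end{PRP}

Hypothesis (a) confines the walk to a cone. Bounding a regeneration time by combining a cone with a lower bound on the range is a technique of Holmes and Salisbury \cite{HS}. In their setting the random environment supplies a cone at every site. Here the cone is attached only to the starting point, and (b) is needed to control late backtracking.

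\begin{PRP}\label{prp:bias}
There is an $\varepsilon_d>0$ such that if $\alpha_1\ge1-\varepsilon_d$, then $h(y)=y\cdot e_1$ satisfies the hypotheses of Proposition \ref{prp:crit} for every $\beta\ge0$.
\end{PRP}

\begin{PRP}\label{prp:strong}
Suppose that $\lambda_1=\kappa>0$. Then $h(y)=\lambda\cdot y/\kappa$ satisfies the hypotheses of Proposition \ref{prp:crit} for all sufficiently large $\beta$.
\end{PRP}

Theorem \ref{thm:main} follows from Propositions \ref{prp:crit}--\ref{prp:strong} after permuting and reflecting the coordinates.

Section \ref{sec:regen} describes the regeneration structure and derives Proposition \ref{prp:crit} from Proposition \ref{prp:range}. Section \ref{sec:range} studies the walk between first crossings of edges and proves Proposition \ref{prp:range}. Proposition \ref{prp:bias} is proved in Section \ref{sec:bias}. The main work is the proof of Proposition \ref{prp:strong} in Section \ref{sec:strong}. Section \ref{sec:rest} compares our conditions with the one-step drift condition.

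\section{Regeneration and ballisticity}\label{sec:regen}
Fix a height function $h$, and work under $P$ or $P_*$. Constants in this section may depend on all the parameters.

Call $n\ge1$ a \emph{ladder time} if $X_n-X_{n-1}=e_1$ and $h(X_n)>h(X_i)$ for all $i<n$. At a ladder time, the last edge crossed is the only reinforced edge that touches $\{y:h(y)\ge h(X_n)\}$. This gives the following \emph{restart property}. Given the past up to a ladder time $n$, the path $X_{n+\cdot}-X_n$, stopped when its height first becomes negative, has the $P_*$-law of $X$ stopped at $T_-$.

A ladder time $n$ is a \emph{regeneration time} if $h(X_i)\ge h(X_n)$ for all $i\ge n$. Let $\tau_1<\tau_2<\cdots$ be these times. The next lemma is the standard argument of Sznitman and Zerner \cite{SZ} and Sznitman \cite{Sz}.

\begin{LEM}\label{lem:regen}
Suppose that $P_*(T_-=\infty)>0$, and that $\tau_1$ has a finite second moment under $P$ and $P_*$. Then the conclusions of Theorem \ref{thm:main} hold, and $h(v)>0$.
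\end{LEM}

\begin{proof}
Let $\hat P=P_*(\cdot\mid T_-=\infty)$. Let $B_n$ be the event that $n$ is a ladder time and that, after each earlier ladder time, the walk dropped below the height of that ladder time before time $n$. Then $B_n$ is determined by $X_0,\dots,X_n$, and
\[
\{\tau_1=n\}=B_n\cap\{h(X_i)\ge h(X_n)\text{ for all }i\ge n\}.
\]
By the restart property, $X_{\tau_1+\cdot}-X_{\tau_1}$ is independent of the past and has law $\hat P$. Hence the segments between successive regeneration times are i.i.d., and their durations are square integrable. The strong law and Donsker's theorem, followed by the renewal time change, give both limits, with
\[
v=\frac{\hat E X_{\tau_1}}{\hat E\tau_1},\qquad
\Sigma=\frac{\hat E\big[(X_{\tau_1}-v\tau_1)(X_{\tau_1}-v\tau_1)^{\mathsf T}\big]}{\hat E\tau_1}.
\]
Since $h(X_{\tau_1})>0$, we have $h(v)>0$.

Suppose that $u\cdot(X_{\tau_1}-v\tau_1)=0$, $\hat P$-almost surely. The step sequences $(e_1)$ and $(e_1,-e_1,e_1,e_1)$ each form the first segment with positive probability. So $u\cdot v=u\cdot e_1=0$. The sequence $(e,e_1)$ also has positive probability whenever $e\in\mc E\setminus\{\pm e_1\}$ and $h(e)\ge0$. Hence $u=o$, and $\Sigma$ is positive definite.
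\end{proof}

Now assume the hypotheses of Proposition \ref{prp:crit}. By (a), $h(X_n)\to\infty$ almost surely. By (b) with $m$ large, $P_*(T_-=\infty)>0$. Note also that each step equals $e_1$ with conditional probability at least $\alpha_1/a$.

\begin{LEM}\label{lem:back}
For $t\ge1$,
\[
P_*\Big(T_-<\infty,\ \max_{n\le T_-}h(X_n)\ge t\Big)\le Ct^{-6d-1}.
\]
\end{LEM}

\begin{proof}
We may take $t$ large. Put $m=\lfloor(\log t)/(2\delta)\rfloor$, $H=C_0m+3$ and $I=\lfloor t/H\rfloor-1$. Let $n_i$ be the first time at which the height is at least $iH$.

Say that trial $i$ succeeds if the step after $n_i$ is $e_1$, and $A$ occurs for the path seen from the ladder time $n_i+1$. The outcome is decided before $n_{i+1}$, because $h(X_{n_i+1})<iH+2$. Given the past at time $n_i$, the trial succeeds with probability at least $ct^{-1/2}$. The probability that it succeeds and the walk later drops below $h(X_{n_i+1})$ is at most $Ct^{-6d-2}$.

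On the event in the lemma, every successful trial $i\le I$ is followed by such a drop. So that event has probability at most
\[
(1-ct^{-1/2})^I+CIt^{-6d-2}.
\]
Since $I$ has order $t/\log t$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:crit}]
We make successive attempts to regenerate. In each attemp, we wait until the height exceeds its previous maximum, and then take one more step. If this step is not $e_1$, the attempt fails at once. Otherwise we are at a ladder time, and the attempt fails when the walk first drops below its height at that time. The next attempt begins upon failure.

Given the past, an attempt succeeds with probability at least $c>0$. By Lemma \ref{lem:back}, it fails after raising the maximum by more than $k+2$ with probability at most $Ck^{-6d-1}$. Considering the first $k$ attempts, we find that
\[
\tau_1<\infty\quad\text{and}\quad h(X_{\tau_1})\le k(k+2)\le3k^2
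\]
outside an event of probability $Ck^{-6d}$.

By (a) and Markov's inequality, $b_1|X_n|\le b_2h(X_n)+k$ for all $n$, outside an event of probability $C\ee^{-k}$. Off these two events, the walk visits at most $C_1k^{2d}$ sites up to time $\tau_1$. Proposition \ref{prp:range} then shows that $\tau_1>\lceil C_1k^{2d}/c_0\rceil$ has probability at most $Ck^{-6d}$. Thus $\tau_1>n$ has probability $O(n^{-3})$ under both $P$ and $P_*$, and Lemma \ref{lem:regen} applies.
\end{proof}

\section{Proof of Proposition \ref{prp:range}}\label{sec:range}
Embed the walk in continuous time, with a jump in direction $e$ occurring at rate $a\alpha_e$ along a reinforced edge and at rate $\alpha_e$ otherwise. Call this process $(Y_t)$. Its total jump rate lies in $[1,a]$.

A crossing of an unreinforced edge is an \emph{addition}. It has a \emph{tail} and a \emph{head}, according to the direction of crossing. Let $\sigma_k$ be the time of the $k$th addition, and let $(G_k,x_k)$ be the state at that time, with $(G_0,x_0)=(G,x)$. Between additions the walk is a reversible Markov chain, so, as in \cite{KSS}, we can use electrical networks.

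Put
\[
\pi(y)=\ee^{\lambda\cdot y},\qquad c(y,y+e)=\alpha_e\pi(y),\qquad
\gamma=1-\sum_{e\in\mc E}\sqrt{\alpha_e\alpha_{-e}}.
\]
Then $c$ is symmetric. Also $\gamma=\sum_i(\sqrt{\alpha_{e_i}}-\sqrt{\alpha_{-e_i}})^2$, which is positive by Condition \ref{cond}.

Let $\partial G$ be the set of directed edges $(y,z)$ such that $y$ is a vertex of $G$ and $\{y,z\}$ is not an edge of $G$. Write $c(\partial G)$ for their total conductance and $\pi(G)=\sum_{y\in G}\pi(y)$. Then $c(\partial G)\le\pi(G)$. For a state $(G,x)$ and $y\in G$, define
\[
\ell(y)=E_{G,x}\int_0^{\sigma_1}\ind\{Y_t=y\}\,dt,\qquad g(y)=\frac{\ell(y)}{\pi(y)}.
\]
The first addition is $(y,y+e)\in\partial G$ with probability
\begin{equation}\label{eq:add}
\alpha_e\ell(y)=c(y,y+e)g(y).
\end{equation}
The chain killed at $\sigma_1$ is reversible with respect to $\pi$. Its Dirichlet form is
\begin{align*}
\mc Q(f,\phi)={}&a\sum_{\{y,z\}\in G}c(y,z)(f(y)-f(z))(\phi(y)-\phi(z))\\
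&+\sum_{(y,z)\in\partial G}c(y,z)f(y)\phi(y),
\end{align*}
and $g$ is its Green function with pole at $x$. That is,
\begin{equation}\label{eq:green}
\mc Q(g,\phi)=\phi(x)\quad\text{for every }\phi.
\end{equation}

\begin{LEM}\label{lem:green}
Let $\mu=\sqrt{\gamma/(4a)}$. The following hold for every state $(G,x)$.
\begin{itemize}
\item[(i)] $g(x)\ge1/c(\partial G)$, and $|g(y)-g(z)|\le1/(a\,c(y,z))$ for each edge $\{y,z\}$ of $G$.
\item[(ii)] $\ell(y)\le\gamma^{-1}\min\{1,\pi(y)/\pi(x)\}$.
\item[(iii)] $\displaystyle \ell(y)\le E_{G,x}\int_0^{\sigma_1}\ee^{\gamma t/2}\ind\{Y_t=y\}\,dt\le\frac4\gamma\sqrt{\frac{\pi(y)}{\pi(x)}}\,\ee^{-\mu|y-x|}$.
\end{itemize}
\end{LEM}

\begin{proof}
(i) The maximum principle gives $g\le g(x)$, and the probabilities \eqref{eq:add} sum to one. This proves the first claim. If $g(y)>g(z)$, take $\phi=\ind\{g\ge g(y)\}$ in \eqref{eq:green}. Every term of $\mc Q(g,\phi)$ is non-negative, so $a\,c(y,z)(g(y)-g(z))\le1$.

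(ii) Extend $f$ by zero outside $G$, and put $F=\sqrt\pi\,|f|$. Since $a\ge1$,
\begin{align*}
\mc Q(f,f)&\ge\sum_{\{y,z\}\in\Z^d}c(y,z)(|f(y)|-|f(z)|)^2\\
&=\sum_yF(y)^2-\sum_{y}\sum_{e\in\mc E}\sqrt{\alpha_e\alpha_{-e}}\,F(y)F(y+e)\ \ge\ \gamma\sum_y\pi(y)f(y)^2.
\end{align*}
Hence $g(x)=\mc Q(g,g)\ge\gamma\pi(x)g(x)^2$, and so $g(y)\le g(x)\le1/(\gamma\pi(x))$. The Green function is symmetric in $x$ and $y$, so also $g(y)\le1/(\gamma\pi(y))$.

(iii) We use the method of Combes and Thomas \cite{CT}. Let $B$ be the symmetric matrix defined by $\langle\sqrt\pi f,B\sqrt\pi f\rangle=\mc Q(f,f)$. By the last display, $B\ge\gamma$. The off-diagonal entries in each row of $B$ have total absolute value at most $a$.

Let $\psi$ be multiplication by $\ee^{\mu|y-x|}$. Since $a(\cosh\mu-1)\le a\mu^2=\gamma/4$, we have
\[
\langle F,\psi(B-\gamma/2)\psi^{-1}F\rangle\ge\tfrac\gamma4\|F\|_2^2
\]
for all real $F$. Therefore $\psi(B-\gamma/2)^{-1}\psi^{-1}$ has norm at most $4/\gamma$. The middle term in (iii) equals $\sqrt{\pi(y)/\pi(x)}\,(B-\gamma/2)^{-1}(y,x)$, and the bound follows.
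\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:range}]
Sum over the possible first additions and use Lemma \ref{lem:green}(iii). For every state,
\[
E_{G,x}\Big[\ee^{\gamma\sigma_1/2}\sqrt{\pi(x)/\pi(x_1)}\Big]\le\frac4\gamma\ee^{\kappa/2}\sum_{y\in\Z^d}\ee^{-\mu|y|}<\infty.
\]
Under $P$ and $P_*$ we have $|x_k|\le k+1$. Iterating the last bound therefore gives $E\,\ee^{\gamma\sigma_k/2}\le C^k$ for $k\ge1$, with $C=C(d,\alpha,\beta)$.

The $n$th jump of $Y$ occurs after time $n/(2a)$, except with exponentially small probability. If $\mc R_n\le c_0n$, then the first $n$ jumps include at most $dc_0n$ additions. With $k=\lfloor dc_0n\rfloor+1$, the probability that $\sigma_k>n/(2a)$ is at most $C^k\ee^{-\gamma n/(4a)}$. Taking $c_0$ small completes the proof.
\end{proof}

We need one more general estimate. Let $\ell_k$ denote $\ell$ for the state $(G_k,x_k)$, extended by zero. For $w:\Z^d\to(0,\infty)$ put
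\[
W_N=E_{G,x}\sum_{k=0}^Nw(x_k),\qquad O_N=E_{G,x}\sum_{k=0}^{N-1}\sum_yw(y)\ell_k(y).
\]
Both are finite when $N<\infty$. Every holding time of $Y$ has conditional mean at least $1/a$, so
\begin{equation}\label{eq:steps}
E_{G,x}\sum_{n\ge0}w(X_n)\le a\,O_\infty.
\end{equation}

\begin{LEM}\label{lem:dynkin}
Suppose that $\sum_e\alpha_ew(y+e)\le(1-\gamma')w(y)$ and $w(y)\le\Lambda w(y+e)$ for all $y$ and $e$, where $\gamma'>0$. Then $O_N\le(1+\Lambda)W_N/\gamma'$, for every $\beta\ge0$.
\end{LEM}

\begin{proof}
Before time $\sigma_1$, the drift of $w(Y_t)$ at $y$ is
\[
a\sum_e\alpha_e\big(w(y+e)-w(y)\big)-\beta\sum_{e:(y,y+e)\in\partial G}\alpha_e\big(w(y+e)-w(y)\big).
\]
Dynkin's formula and \eqref{eq:add} give
\[
-w(x)\le-a\gamma'\sum_yw(y)\ell(y)+\beta\Lambda\,E_{G,x}w(x_1).
\]
Divide by $a\gamma'$, apply the result to each $(G_k,x_k)$, and sum over $k<N$.
\end{proof}

\section{Proof of Proposition \ref{prp:bias}}\label{sec:bias}
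Let $\varepsilon=1-\alpha_1$, $h(y)=y\cdot e_1$ and $w(y)=\exp(|y|-2h(y))$. In this section $C$ denotes an absolute constant. A step $e_1$ multiplies $w$ by at most $\ee^{-1}$, and any step multiplies it by at most $\ee^3$. For small $\varepsilon$, Lemma \ref{lem:dynkin} applies with $\gamma'=1/2$, so $O_N\le CW_N$.

Let $U$ be the set of $y$ with $(y,y+e_1)\in\partial G$. The additions in direction $e_1$ have distinct tails. Each such tail lies in $U$ or is the head of an earlier addition. By \eqref{eq:add}, the additions in other directions contribute at most $\ee^3\varepsilon O_N$ to $W_N$. Hence
\[
W_N\le w(x)+\ee^{-1}\Big(\sum_{y\in U}w(y)+W_N\Big)+C\varepsilon W_N.
\]
For small $\varepsilon$ we conclude that
\begin{equation}\label{eq:easy}
O_\infty\le C\Big(w(x)+\sum_{y\in U}w(y)\Big).
\end{equation}
Together with \eqref{eq:steps}, this is hypothesis (a) of Proposition \ref{prp:crit}.

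For (b), let $G$ be the segment from $-e_1$ to $x=ie_1$, where $i\ge0$. Then $U=\{x\}$, and $w\ge w(x)=\ee^{-i}$ on $G$. By \eqref{eq:easy}, $\sum_y\ell(y)\le C$. So the next addition is $(x,x+e_1)$ with probability at least $1-C\varepsilon$. Since $w\ge1$ at negative heights, \eqref{eq:steps} and \eqref{eq:easy} also give
\[
P_{G,x}(T_-<\infty)\le Ca\,\ee^{-i}.
\]
Choose $j$ so that the right side is at most $\varepsilon$ for $i\ge j$.

Let $A$ be the event that the first $j$ steps are $e_1$, and that the next $m$ additions all extend the segment in direction $e_1$ and occur before $T_-$. Let $S$ be the time at which these requirements are completed or first violated. Up to time $S$ the height is at most $j+m$, and
\[
P_*(A)\ge(\alpha_1/a)^j(1-C\varepsilon)^m,\qquad P_*(T_-<\infty\mid A)\le\ee^{-m}.
\]
Take $\delta=1/(12d+4)$, and take $\varepsilon_d$ small enough that also $1-C\varepsilon_d\ge\ee^{-\delta}$. \qed

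\section{Proof of Proposition \ref{prp:strong}}\label{sec:strong}
Now $h(y)=\lambda\cdot y/\kappa$, so that $\pi=\ee^{\kappa h}$. If $g$ were constant on $G$, then by \eqref{eq:add} the graphs $G_k$ would form an Eden growth process in which each edge is added at a rate equal to its conductance. For large $\beta$ we show that $g$ is nearly constant locally, in an averaged sense that holds for \emph{every} state. We then count additions according to their ancestry, as in Section \ref{sec:bias}, but over many generations at a time.

In this section $C$ depends only on $d$ and $\alpha$, while $C_R$ may also depend on a large integer $R$. Neither depends on $\beta$ or on the state. We fix
\[
M_1=\frac6{\alpha_1},\qquad M=\lceil1+6d(M_1+1)\rceil,\qquad\theta=\frac1{4M(1+\kappa)},
\]
and set
\[
L=R^{d+1},\qquad w(y)=\pi(y)^{-\theta}\ee^{|y|/a}.
\]
We always take $R$ large enough that $L\ge2MR+2R$, and then take $a\ge L$ large. Graph distance in $G$ is written $d_G$.

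\subsection*{A race between height and ancestry}
Consider a non-explosive growth process $(\Gamma_s)_{s\ge0}$ of finite connected graphs, in which each $(y,y+e)\in\partial\Gamma_s$ is added at an adapted rate $\alpha_e\rho_s(y)$. When an addition brings in a new vertex, its tail is the \emph{parent} of that vertex.

Fix $u\in\Gamma_0$. Let $i_s$ be the largest $i\in\{0,\dots,2R\}$ for which some $z\in\Gamma_s$ satisfies
\[
d_{\Gamma_s}(u,z)\le MR+i,\qquad h(z)\ge h(u)+i.
\]
Let $z_s$ be a highest vertex within graph distance $MR+i_s$ of $u$, chosen by a fixed rule. We say that $u$ \emph{matures} at time $\zeta=\inf\{s:i_s=2R\}$. Let $F$ be the event that a descendant of $u$ of generation $MR$ is born by time $\zeta$. Finally, let
\[
\Delta=\int_0^\zeta\max_{y:\,d_{\Gamma_s}(u,y)\le MR}\big(\rho_s(y)-\rho_s(z_s)\big)^+\,ds.
\]
The proof of the next lemma is a version of the usual path-counting bound in first-passage percolation.

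\begin{LEM}\label{lem:race}
The event $F\cap\{\Delta\le1\}$ has probability at most $2\ee^{-R}$.
\end{LEM}

\begin{proof}
If a counting process $\mc N$ has continuous compensator $\mc A$, then $r^{\mc N}\ee^{(1-r)\mc A}$ is a non-negative supermartingale for each $r>0$.

For $s<\zeta$, the maximality of $i_s$ implies that $(z_s,z_s+e_1)\in\partial\Gamma_s$. Adding this edge increases $i_s$, so at most $2R$ such additions occur by time $\zeta$. Their compensator at time $\zeta$ is $\alpha_1\Theta$, where $\Theta=\int_0^\zeta\rho_s(z_s)\,ds$. Taking $r=1/2$ gives $E\,\ee^{\alpha_1\Theta/2}\le4^R$. Hence $\Theta>M_1R$ with probability at most $4^R\ee^{-3R}\le\ee^{-R}$.

Next fix a self-avoiding path $u=y_0,y_1,\dots,y_{MR}$. Let $\mc N_s$ be the largest $i$ such that $y_1,\dots,y_i$ have been born by time $s\wedge\zeta$, with parents $y_0,\dots,y_{i-1}$. When $\mc N_s=i$, its intensity is at most $\rho_s(y_i)$, and $d_{\Gamma_s}(u,y_i)\le MR$. So its compensator is at most $\Theta+\Delta$.

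Take $r=2d\ee\le6d$ and sum over the at most $(2d)^{MR}$ paths. The probability of $F\cap\{\Theta\le M_1R,\ \Delta\le1\}$ is at most
\[
(2d)^{MR}(2d\ee)^{-MR}\ee^{6d(M_1+1)R}\le\ee^{-R}.\qedhere
\]
\end{proof}

\subsection*{Local equilibrium}
For a state $(G,x)$ and $y\in G$, let
\[
D(y)=\pi(y)\max_{z:\{y,z\}\in G}\big(g(y)-g(z)\big)^+.
\]
An empty maximum is zero, and $D=0$ outside $G$. Note that $D\le\ell$. Summing along a shortest path shows that, whenever $d_G(y,z)\le L$,
\begin{equation}\label{eq:harnack}
\ell(y)\le\frac{\pi(y)}{\pi(z)}\,\ell(z)+\ee^{\kappa L}\sum_{|y'-y|\le L}D(y').
\end{equation}

\begin{LEM}\label{lem:defect}
If $a\ge C$, then for every state
\[
\sum_yw(y)D(y)\le Ca^{-1/4}\Big(w(x)+\sum_yw(y)\ell(y)\Big).
\]
\end{LEM}

\begin{proof}
We split the sites of $G$ into three classes.

First consider $|y-x|>a$. Write $\ell=\ell^{1-2\theta}\ell^{2\theta}$, and bound the two factors by Lemma \ref{lem:green}(ii) and (iii). Once $1/a\le\theta\mu$, this gives
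\[
w(y)\ell(y)\le Cw(x)\ee^{-\theta\mu|y-x|}.
\]
Since $\mu$ has order $a^{-1/2}$, these sites contribute at most $w(x)/a$ for large $a$.

All other sites satisfy
\begin{equation}\label{eq:near}
w(y)\le\ee\,w(x)\big(\pi(x)/\pi(y)\big)^\theta.
\end{equation}
For them, Lemma \ref{lem:green}(ii) gives $w(y)\ell(y)\le Cw(x)\ell(y)^{1-\theta}$. The second class consists of those with $\ell(y)^\theta\le a^{-1/2}$. It has at most $(2a+1)^d$ members, and $(1-\theta)/(2\theta)\ge d+1$. So it contributes at most $Cw(x)/a$.

For the third class, take $\phi=g^\theta$ in \eqref{eq:green}. If $g(y)>g(z)$, concavity gives
\[
g(y)^\theta-g(z)^\theta\ge\theta g(y)^{\theta-1}\big(g(y)-g(z)\big).
\]
For each $y$ with $D(y)>0$, keep one edge attaining the maximum in $D(y)$. These edges are distinct, and all other terms of $\mc Q(g,g^\theta)$ are non-negative. Therefore
\[
\sum_{y\in G}\pi(y)^{-\theta}\ell(y)^\theta\,\frac{D(y)^2}{\ell(y)}\le\frac Ca\,g(x)^\theta\le\frac Ca\,\pi(x)^{-\theta}.
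\]
By \eqref{eq:near}, the sum of $wD^2/\ell$ over the third class is at most $Ca^{-1/2}w(x)$. The inequality $D\le a^{-1/4}\ell+a^{1/4}D^2/\ell$ completes the proof.
\end{proof}

\subsection*{The cone}
Call $y\in G$ \emph{covered} if some $z\in G$ has $d_G(y,z)\le L$ and $h(z)\ge h(y)+R$. A covered vertex stays covered as the graph grows. Define
\[
V(G,x)=w(x)+\sum_{y\in G\text{ uncovered}}w(y).
\]

\begin{LEM}\label{lem:cone}
If $R\ge C$ and $a\ge C_R$, then for every state
\[
E_{G,x}\sum_{n\ge0}w(X_n)\le C_R\,a\,V(G,x).
\]
\end{LEM}

\begin{proof}
The convex function $t\mapsto\sum_e\alpha_e\pi(e)^{-t}$ equals $1$ at $t=0$ and $1-\gamma$ at $t=1/2$. Its value at $\theta$ is therefore at most $1-2\theta\gamma$. For large $a$, Lemma \ref{lem:dynkin} applies with $\gamma'=\theta\gamma$ and $\Lambda=\ee^{\kappa+1}$.

Fix $N$, write $W=W_N$ and $V=V(G,x)$, and let $D_k$ denote $D$ for the state $(G_k,x_k)$. Lemmas \ref{lem:dynkin} and \ref{lem:defect} give
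\begin{equation}\label{eq:budget}
O_N\le CW,\qquad E\sum_{k<N}\sum_yw(y)D_k(y)\le Ca^{-1/4}W.
\end{equation}
By \eqref{eq:steps}, it suffices to show that $W\le C_RV$ uniformly in $N$.

Classify each of the first $N$ additions by its tail $y$, using the first case that applies.
\begin{enumerate}
\item The vertex $y$ is covered just before the addition.
\item The vertex $y$ belongs to $G$.
\item One of the first $MR$ ancestors of $y$ belongs to $G$.
\item The $MR$th ancestor $u$ of $y$ satisfies $h(y)>h(u)+R$.
\item The $MR$th ancestor $u$ of $y$ satisfies $h(y)\le h(u)+R$.
\end{enumerate}
Let $I_j$ be the expected sum of $w(y)$ over additions of type $j$. Then
\[
W\le w(x)+\Lambda(I_1+\dots+I_5).
\]
We will use that at most $Q=2d(2MR+1)^d$ additions have their tail within distance $MR$ of a given site $u$. Each such tail $y$ satisfies $w(y)\le\ee^{1+\theta\kappa MR}w(u)$.

\emph{Type 1.} By \eqref{eq:add}, addition $k+1$ has tail $y$ with conditional probability at most $\ell_k(y)$. If $z$ covers $y$, then
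\[
w(y)\frac{\pi(y)}{\pi(z)}\le\ee\,w(z)\Big(\frac{\pi(y)}{\pi(z)}\Big)^{1-\theta}\le\ee^{1-\kappa R/2}w(z).
\]
A given $z$ covers at most $(2L+1)^d$ vertices. So \eqref{eq:harnack} and \eqref{eq:budget} give
\[
I_1\le\big(CL^d\ee^{-\kappa R/2}+C_Ra^{-1/4}\big)W.
\]

\emph{Types 2, 3 and 4.} A tail of type 2 was uncovered in $G$. A tail of type 3 lies within distance $MR$ of the tail of an earlier addition of type 1 or 2. In type 4 the ancestor $u$ is one of $x_1,\dots,x_N$, and $w(y)\le\ee^{1-\theta\kappa R}w(u)$. Hence
\[
I_2\le2dV,\qquad I_3\le Q\ee^{1+\theta\kappa MR}(I_1+I_2),\qquad I_4\le Q\ee^{1-\theta\kappa R}W.
\]

\emph{Type 5.} Give the Markov chain $(G_k,x_k)$ new holding times $\xi_0,\xi_1,\dots$, which are i.i.d.\ exponential with mean one and independent of the chain. Freeze it after $N$ additions. By \eqref{eq:add}, this is a growth process with $\rho=\ell_k$ during the $k$th holding interval for $k<N$, and with $\rho=0$ afterwards. For each new vertex $u$, start this process at the birth of $u$, and let $F(u)$ and $\Delta(u)$ be as in Lemma \ref{lem:race}.

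Consider an addition of type 5. If $u$ had already matured, there would be a vertex of height at least $h(u)+2R\ge h(y)+R$ within graph distance $2MR+2R\le L$ of $y$. Then $y$ would be covered, which it is not. So $y$ was born before $u$ matured, and $F(u)$ occurs.

Before $u$ matures, every vertex within graph distance $MR$ of $u$ is no higher than $z_s$, and lies within graph distance $L$ of $z_s$. Thus \eqref{eq:harnack} gives
\[
\Delta(u)\le\ee^{\kappa L}\sum_{k<N}\xi_k\sum_{|y'-u|\le2L}D_k(y').
\]
Summing over the new vertices and using \eqref{eq:budget}, we get
\[
E\sum_uw(u)\Delta(u)\le C_Ra^{-1/4}W.
\]
Now use $\ind_F\le\ind_{F\cap\{\Delta\le1\}}+\Delta$, and apply Lemma \ref{lem:race} at each birth time. This yields
\[
I_5\le Q\ee^{1+\theta\kappa MR}\big(2\ee^{-R}+C_Ra^{-1/4}\big)W.
\]

Our choice of $\theta$ ensures that $\theta\kappa M\le\min(\kappa,1)/4$. Altogether,
\[
W\le C_RV+\Big[CQL^d\big(\ee^{-\kappa R/4}+\ee^{-\theta\kappa R}+\ee^{-R/2}\big)+C_Ra^{-1/4}\Big]W.
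\]
Both $Q$ and $L$ are polynomial in $R$. Taking first $R$ and then $a$ large makes the bracket at most $1/2$. Since $W<\infty$, the lemma follows.
\end{proof}

\subsection*{Advancing without leaving uncovered vertices behind}
Put $K=1+(1-\ee^{-\kappa})^{-1}$. A state $(G,x)$ is \emph{pointed} if $x$ is the unique highest vertex of $G$ and $\pi(G)\le K\pi(x)$.

From a pointed state, we say that the walk \emph{advances} if there is a $k\le L/2$ such that:
\begin{itemize}
\item $(G_k,x_k)$ is pointed and $h(x_k)\ge h(x)+R$;
\item the first $k$ added edges form a connected graph containing $x$.
\end{itemize}
The advance ends at the first such $k$.

\begin{LEM}\label{lem:advance}
If $R\ge C$ and $a\ge C_R$, then from every pointed state the walk advances with probability at least $q=\exp(-C(\log R)^2)$.
\end{LEM}

\begin{proof}
Translate so that $x=o$. We first prove the claim for the Eden process started from $G$, meaning the growth process with $\rho=\pi$. Here $x_k$ is the head of the $k$th addition.

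Construct this process from independent exponential clocks on directed edges. The clock of $(y,z)$ has rate $c(y,z)$ and starts when $y$ belongs to the graph. Stop the process as soon as one of the following happens: $o$ matures, a descendant of $o$ of generation $MR$ is born, or an addition has its tail in $G\setminus\{o\}$. The stopped process makes at most $Q+1$ additions.

Let $t_0=2K/\alpha_1$. With probability at least $\ee^{-Kt_0}$, no clock with tail in $G\setminus\{o\}$ rings by time $t_0$. The clocks of the edges $(ie_1,(i+1)e_1)$, $0\le i<2R$, are independent of those clocks, and their total mean is at most $K/\alpha_1$. So their sum is at most $t_0$ with probability at least $1/2$. On these two events the process stops by time $t_0$, for one of the first two reasons.

Apply Lemma \ref{lem:race} to the stopped process, for which $\Delta=0$. For large $R$, with probability at least $\ee^{-Kt_0}/4$, the vertex $o$ matures after at most $Q$ additions, each of whose tails is $o$ or a descendant of $o$.

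On this event, let $z$ be a highest vertex of the resulting graph. It is a descendant of $o$ with $h(z)\ge2R$, and the graph has $\pi$-weight at most $(K+Q)\pi(z)$. Resume the Eden process. Require its next $J=\lceil\kappa^{-1}\log(K+Q)\rceil$ additions to build the segment from $z$ to $z+Je_1$. Each of them has conditional probability at least $\alpha_1/(2K+Q)$. The final state is pointed, because
\[
(K+Q)\ee^{-\kappa J}+(1-\ee^{-\kappa})^{-1}\le K.
\]
Also $Q+J\le L/2$ for large $R$. So the Eden process advances in this way with probability at least $\exp(-C(\log R)^2)$.

Finally we compare with the walk. Fix one of the sequences of additions just described, and suppose that its first $k$ terms have occurred. Let $(y,y')$ be the next term. Then $x_k$ and $y$ are joined by at most $L$ added edges, all within distance $L$ of $o$. Moreover $c(\partial G_k)\le\pi(G_k)\le C_R$. Lemma \ref{lem:green}(i), applied to $(G_k,x_k)$, gives
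\[
c(y,y')g(y)\ge c(y,y')\Big(\frac1{c(\partial G_k)}-\frac{C_R}a\Big)\ge\Big(1-\frac{C_R}a\Big)\frac{c(y,y')}{c(\partial G_k)}.
\]
The last fraction is the Eden transition probability. So for $a\ge C_R$, each of these sequences is at least half as likely for the walk as for the Eden process. They describe disjoint events, and summing over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:strong}]
Let $\delta=\log(2/q)=O((\log R)^2)$. Fix $R$ large enough for Lemmas \ref{lem:cone} and \ref{lem:advance}, and so that
\[
\theta\kappa R-1\ge(12d+4)\delta.
\]
Let $a>1/(\theta\kappa)$ be large enough for both lemmas. Lemma \ref{lem:cone} gives hypothesis (a) of Proposition \ref{prp:crit}, with $b_1=1/a$ and $b_2=\theta\kappa$.

For (b), work under $P_*$ and suppose that the first $j$ steps are $e_1$. The resulting state is pointed. Suppose further that $i\ge0$ successive advances then occur, ending in the state $(G^{(i)},x^{(i)})$.

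We claim that every uncovered vertex of $G^{(i)}$ is within graph distance $L/2$ of $x^{(i)}$. For $i=0$ this holds because $R\le L/2$. Assume it for $i$. After the next advance, each previously uncovered vertex is within graph distance $L$ of $x^{(i+1)}$ and at least $R$ lower, so it is covered. Each new vertex is within graph distance $L/2$ of $x^{(i+1)}$. This proves the claim.

It follows that $V(G^{(i)},x^{(i)})\le C_Rw(x^{(i)})$. Each advance multiplies the weight of the walker's position by at most $\ee^{1-\theta\kappa R}$. Since $w\ge1$ at negative heights, Lemma \ref{lem:cone} bounds the conditional probability of a later visit to a negative height by
\[
C_R\,a\,\ee^{-(\theta\kappa-1/a)j}\,\ee^{-(\theta\kappa R-1)i}.
\]
Choose $j$ so that this is at most $\frac q2\,\ee^{-(12d+4)\delta i}$ for all $i\ge0$.

Let $A$ be the event that the first $j$ steps are $e_1$ and that $m$ successive advances are then completed before $T_-$. Let $S$ be the time at which these requirements are completed or first violated. Up to time $S$ the height is at most $j+mL$. Given the earlier advances, the next one is completed before $T_-$ with probability at least $q-q/2=\ee^{-\delta}$. Therefore
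\[
P_*(A)\ge(\alpha_1/a)^j\ee^{-\delta m},\qquad P_*(T_-<\infty\mid A)\le\ee^{-(12d+4)\delta m},
\]
which is hypothesis (b).
\end{proof}

\section{Ballisticity for weak reinforcement}\label{sec:rest}
When $\beta$ is small compared with the bias, the expected next step has a positive component in the direction of the bias, whatever the past. In Example \ref{exa} the least favourable situation is a site whose left edge is reinforced and whose right edge is not. The one-step drift is therefore always positive exactly when $b>1+\beta$. That situation arises each time the walk reaches a new rightmost column, so for fixed $b$ no argument based on the one-step drift alone can reach large $\beta$.

The motion for large $\beta$ is necessarily slow. After its first step the walk always touches a reinforced edge. Each later step is therefore an addition with conditional probability at most $1/(a\min_e\alpha_e)$, and so $|v|=O(1/\beta)$. Theorem \ref{thm:main} shows that for large $\beta$ the velocity nevertheless does not vanish.

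We have not settled the problem for all parameters. If $\max_e\alpha_e<1-\varepsilon_d$, then for $\beta$ between the weakly reinforced regime and $\beta_0$ we prove only the linear growth of the range. We expect the conclusions of Theorem \ref{thm:main} to hold there too.

\end{document}
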